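\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

{\theoremstyle{definition}\newtheorem{defi}{Definition}[section]}
{\theoremstyle{plain}\newtheorem{thm}[defi]{Theorem}}
{\theoremstyle{plain}\newtheorem{cor}[defi]{Corollary}}
{\theoremstyle{plain}\newtheorem{lem}[defi]{Lemma}}
{\theoremstyle{definition}\newtheorem{rem}[defi]{Remark}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\def\Thom{\mathrm{Th}}
\def\g{\mathfrak{g}}
\def\ga{\mathfrak{a}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}

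\title{The index of $G$-transversally elliptic involutive complexes for an arbitrary Lie group $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berline-Vergne formula for the distributional index of the complex of an involutive structure on a closed manifold, when this complex is transversally elliptic for the action of an arbitrary Lie group. No invariant metric or connection is assumed. We deduce a trace formula for transversal CR flows and a criterion for the existence of closed orbits.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Lie group $G$ acting on a closed manifold $M$, and an invariant complex of differential operators on $M$ which is elliptic in the directions conormal to the orbits. Its cohomology is usually infinite dimensional, but it has a character, which is a generalized function on $G$. This is the index of Atiyah and Singer \cite{At,Si}. Its definition for non compact $G$ goes back to H\"ormander, see \cite{Si,NZ,De}.

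For compact $G$, the index was computed by Berline and Vergne \cite{BV}. In the version of Paradan and Vergne \cite{PV}, the index of a symbol $\sigma$ is given near $s\in G$ by
$$\Ind(\sigma)\|_s(X)=(2i\pi)^{-\dim M^s}\int_{T^*M^s}\frac{\Ch_c(\sigma,\omega,s)(X)\wedge\hat A^2(TM^s,X)}{D_s(N,X)},$$
where $X$ is a small element of the Lie algebra $\g(s)$ of the centralizer of $s$. Baldare \cite{Ba} extended this formula to families. The $\mathrm K$-theoretic index has been studied for foliations by Baldare and Benameur \cite{BB}, and for proper actions by Kasparov \cite{Ka}. All these works use an invariant metric.

A non compact group acting on a closed manifold need not preserve any metric, and two difficulties appear. First, there may be no invariant connection, so the equivariant forms above are not defined. Second, the index is not a homotopy invariant. For instance, the zero operator on the $z$-densities of the real projective line is transversally elliptic for $SL_2(\bR)$. Its index is a principal series character, which varies with $z$. So the reduction to tori through $\mathrm K$-theory, on which \cite{BV,PV} and hence \cite{Ba} rely, is not available.

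Formulas are known in particular situations. Transitive actions lead to the characters of induced representations \cite[Chapter VI]{GS}. Toledo and Tong \cite{TT} treated holomorphic maps. \'Alvarez L\'opez and Kordyukov \cite{AK} treated the leafwise de Rham complex of a Lie foliation, and Lazarov \cite{La} treated flows transverse to a foliation of codimension one, see also \cite{De}. In the analytic category, Guillermou \cite{Gu} attached a hyperfunction on $G$ to a transversally elliptic $\mathcal D$-module by microlocal sheaf theory, rather than by characteristic forms.

Here we compute the index, for every Lie group $G$, of the complex
$$\big(C^\infty(M,\Lambda V^*\otimes E),d_V\big)$$
defined by an invariant involutive subbundle $V\subset T_\bC M$ and an equivariant bundle $E$ which is flat along $V$. This class contains the de Rham, Dolbeault, leafwise de Rham, leafwise Dolbeault and tangential Cauchy-Riemann complexes, the complexes of transversally holomorphic foliations, and the zero operator. We do not assume that $V$ is locally integrable, nor that $V\cap\bar V$ has constant rank.

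Call $s\in G$ \emph{clean} if its fixed point set is a non degenerate submanifold and $\mathrm{Ad}(s)$ has no non trivial Jordan block with eigenvalue $1$ (Definition \ref{def:clean}). Our main result is the following.

\begin{thm}\label{thm:A}
Let $G$ be any Lie group, and assume that $V$ is $G$-transversally elliptic. If $s\in G$ is clean then, as generalized functions near $0\in\g(s)$,
$$\Ind(V,E)\|_s(X)=\int_{[T^0M^s]}\Big(\frac{i}{2\pi}\Big)^{r}e^{-id_X\omega}\,\frac{\Ch_s(E,X)\wedge\Td(V^s,X)}{D_s(X)}.$$
\end{thm}

In this formula $V^s=V\cap T_\bC M^s$ has corank $r$, $\omega$ is the Liouville form, and $[T^0M^s]$ is the characteristic set of $V^s$, viewed as a cycle of dimension $2r$. The forms $\Ch_s$, $\Td$ and $D_s$ are given by the usual Chern-Weil expressions, for connections which are \emph{not} invariant and which merely extend the flat partial connections. These forms need not be equivariantly closed. If $G$ is reductive and the action is algebraic, Theorem \ref{thm:A} determines the index on all of $G$ (Corollary \ref{cor:red}).

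Theorem \ref{thm:A} is deduced from a fixed point formula which requires no assumption on the fixed points.

\begin{thm}\label{thm:B}
Assume that $V$ is $G$-transversally elliptic. On the whole group $G$ we have
$$\Ind(V,E)(g)=\rho\big(\Str^\flat(T_g\,e^{[Q,\eta]})\big).$$
\end{thm}

Here $T_g$ is the action of $g$, $e^{[Q,\eta]}$ is an explicit finite dimensional family of flows, $\Str^\flat$ is the Atiyah-Bott fixed point trace, and $\rho$ is an integration over the parameters of the family. No parametrix and no limit is involved.

For $G=\bR$ we obtain a trace formula (Theorem \ref{thm:CR}) with the following consequence.

\begin{thm}\label{thm:C}
Let $M$ be a closed CR manifold of hypersurface type and of dimension $2k+1$. Let $X$ be a vector field which preserves the CR structure and is transverse to the CR distribution. Let $\theta$ be the $1$-form which vanishes on this distribution and satisfies $\theta(X)=1$. If $\int_M\theta\wedge(d\theta)^k\neq0$, then $X$ has a closed orbit.
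\end{thm}

Thus the Weinstein conjecture holds for Reeb flows which preserve a CR structure of any signature on the contact distribution. This was known in the Sasakian case \cite{Ru}, where the flow is isometric. In indefinite signature the flow can be Anosov, see Section \ref{sec:hyp}. We do not treat arbitrary transversally elliptic pseudodifferential operators, and we do not treat families.

Several ideas in the proof come from earlier work. For complex manifolds, the use of non invariant connections is due to Carrell and Lieberman \cite{CL} and to Futaki and Morita \cite{FM}, following Bott. The Todd form will appear as the Jacobian of an exponential map, as it does in algebraic geometry in the work of Markarian \cite{Ma} and of Kondyrev and Prikhodko \cite{KP}. The functional $\rho$ is that of Parisi and Sourlas \cite{PS}, and we use a Thom form of Mathai-Quillen type \cite{MQ}. Integrals over cycles in a complex cotangent bundle occur in the character formulas of Schmid and Vilonen \cite{SV}.

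The paper is organized as follows. Section \ref{sec:prelim} defines both sides of the formula. In Section \ref{sec:fixed} we prove Theorem \ref{thm:B}. In Section \ref{sec:BV} we evaluate the fixed point formula at a clean element and obtain Theorem \ref{thm:A}. Section \ref{sec:CR} deals with CR flows.

\section{Preliminary results}\label{sec:prelim}

Throughout, $M$ is a closed manifold of dimension $n$ with a smooth action of a Lie group $G$. For $X\in\g$ we also write $X$ for the vector field $Xf(x)=\frac{d}{dt}|_{t=0}f(e^{-tX}x)$, and we write $\g\cdot x$ for the tangent space to the orbit of $x$. The action of $g$ on the sections of an equivariant bundle is denoted by $T_g$, and $T_{e^X}=e^{L(X)}$. We use the sign rule, and all commutators are graded.

\subsection{The index of an involutive complex}

An \emph{involutive structure} is a subbundle $V\subset T_\bC M$ whose sections are closed under the bracket. Let $k$ be its rank, and let $V^\perp\subset T^*_\bC M$ be its annihilator, of rank $r=n-k$. A \emph{$V$-module} is a complex vector bundle $W$ with a flat partial connection along $V$. It defines a differential $d_V$ on
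$$\A(V,W)=C^\infty(M,\Lambda V^*\otimes W).$$
We write $\A(V)$ when $W$ is the trivial line bundle. The bundle $V^\perp$ is a $V$-module for the Bott connection $\nabla_v\beta=\iota(v)d\beta$.

We fix a $G$-invariant involutive structure $V$ and a $G$-equivariant $V$-module $E$, so that $T_g$ commutes with $d_V$. Let $w:T^*M\to V^*$ be the restriction map. The symbol of $d_V$ at $\xi$ is the exterior product by $iw(\xi)$. It is exact outside the \emph{characteristic set} $T^0M=w^{-1}(0)$.

\begin{defi}
The structure $V$ is \emph{$G$-transversally elliptic} if no non zero element of $T^0M$ is conormal to an orbit. Equivalently,
\begin{equation}\label{eq:te}
\g\cdot x+\re V_x=T_xM\qquad\text{for all }x\in M.
\end{equation}
\end{defi}

We assume this from now on. Choose arbitrary metrics. By Friedrichs' lemma, the minimal and maximal $L^2$ extensions of $d_V$ agree, and we get a Hilbert complex \cite{BL}. Let $\Pi$ be the orthogonal projection onto $\mathcal H=\ker d_V\cap\ker d_V^*$. The space $\mathcal H$ is isomorphic to the reduced cohomology $\ker d_V/\overline{\mathrm{im}\,d_V}$, and $G$ acts on it by $\Pi T_g\Pi$. Elements of $\mathcal H$ have their wave front set in $T^0M$.

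\begin{defi}
For a test density $\varphi$ on $G$, put $T(\varphi)=\int_G\varphi(g)T_g$ and
$$\langle\Ind(V,E),\varphi\rangle=\Str\big(\Pi\,T(\varphi)\,\Pi\big).$$
\end{defi}

The proof of Theorem \ref{thm:fixed} shows that this operator is of trace class and that $\Ind(V,E)$ is a generalized function. Being the character of the reduced cohomology, it is invariant under conjugation and independent of the metrics.

\begin{lem}\label{lem:smoothing}
If $S$ is an even smoothing operator commuting with $d_V$, then $\Str S=\Str(\Pi S\Pi)$.
\end{lem}

\begin{proof}
Write $d=d_V$. Let $R_c=(dd^*+d^*d+c)^{-1}$ for $c>0$, and let $P=d^*R_c$. The operators $P$, $dP$ and $Pd$ are bounded, and $dP+Pd=1-cR_c$. Since $Sd=dS$ is smoothing,
$$\Str(S\,dP)=-\Str(P\,dS)=-\Str(S\,Pd).$$
Hence $\Str S=\Str(S\,cR_c)$. When $c\to0$, the operator $cR_c$ stays bounded and tends strongly to $\Pi$.
\end{proof}

\subsection{Clean elements}

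\begin{defi}\label{def:clean}
An element $s\in G$ is \emph{clean} if
\begin{enumerate}
\item $\g=\g(s)\oplus(1-\mathrm{Ad}\,s)\g$;
\item $M^s$ is a submanifold and $TM|_{M^s}=TM^s\oplus N$, where $N$ is the image of $1-ds$.
\end{enumerate}
\end{defi}

The identity is clean, and so is every element of a compact subgroup. Let $s$ be clean. Then $1-ds$ is invertible on $N$. At each point the projection onto $TM^s$ is a polynomial in $ds$, so it preserves $V$. Along $M^s$ we therefore have
$$V=V^s\oplus V',\qquad V^\perp=(V^s)^\perp\oplus\cN_s,$$
with $V^s\subset T_\bC M^s$, $V'\subset N_\bC$, $(V^s)^\perp\subset T^*_\bC M^s$ and $\cN_s\subset N^*_\bC$. The bundle $V^s$ is an involutive structure on $M^s$. The bundles $E|_{M^s}$ and $\cN_s=(1-s)V^\perp$ are $V^s$-modules, equivariant for the centralizer $G(s)$. Projecting \eqref{eq:te} onto $TM^s$ and using condition 1, we get
\begin{equation}\label{eq:tes}
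\g(s)\cdot x+\re V^s_x=T_xM^s.
\end{equation}
So $V^s$ is $G(s)$-transversally elliptic.

By condition 1, the map $(\gamma,X)\mapsto\gamma se^X\gamma^{-1}$ from $G\times\g(s)$ to $G$ is a submersion near $(e,0)$. The pull-back of an invariant generalized function $\Theta$ by this map does not depend on $\gamma$. As in \cite{PV}, we denote it by $\Theta\|_s(X)$. It determines $\Theta$ near the conjugacy class of $s$.

\subsection{Equivariant forms without invariant connections}

Let $\I$ be the ideal of differential forms generated by the sections of $V^\perp$. We have $d\I\subset\I$ and $\I^{r+1}=0$. On the algebra
$$\bigoplus_p\I^p/\I^{p+1}=\A(V,\Lambda V^\perp),$$
the operator $d$ induces $d_V$, and $\iota(X)$ induces the contraction on the factor $\Lambda V^\perp$. Put $d_X=d-\iota(X)$. If $\alpha$ is an even form whose component of degree $2p$ lies in $\I^p$ for all $p$, we write $\gr\alpha$ for the sum of the classes of these components in $\I^p/\I^{p+1}$.

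\begin{defi}
Such a form $\alpha$ is \emph{$X$-closed} if $(d_V-\iota(X))\gr\alpha=0$.
\end{defi}

A connection $\nabla$ on an equivariant $V$-module $W$ is \emph{adapted} if it extends the partial connection. Adapted connections always exist. If $F_W$ is the curvature, we put
$$\mu(X)=L(X)-\nabla_X,\qquad F_W(X)=F_W+\mu(X).$$

\begin{defi}
Let $s$ be clean. Choose adapted connections on the $V^s$-modules $E$, $(V^s)^\perp$ and $\cN_s$. For small $X\in\g(s)$ we define forms on $M^s$ by
\begin{gather*}
\Ch_s(E,X)=\Tr\big(se^{F_E(X)}\big),\qquad
\Td(V^s,X)=\det\Big(\frac{F_{(V^s)^\perp}(X)}{e^{F_{(V^s)^\perp}(X)}-1}\Big),\\
D_s(X)=\varepsilon_s\det\big(1-se^{F_{\cN_s}(X)}\big),\qquad \varepsilon_s=\sgn\det(1-s|_{N^*}).
\end{gather*}
Here $s$ acts on covectors by $\beta\mapsto\beta\circ ds^{-1}$.
\end{defi}

\begin{lem}\label{lem:closed}
These three forms are $X$-closed for the structure $V^s$.
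\end{lem}

\begin{proof}
Let $W$ be one of the three modules. Flatness along $V^s$ means that $F_W$ has coefficients in $\I$. We have $\nabla F_W=0$ and $\iota(X)F_W-\nabla\mu(X)=[L(X),\nabla]$. The last $1$-form has coefficients in $\I$, because $X$ preserves the partial connection. So $\gr F_W(X)$ is killed by the derivation $d_{V^s}-\iota(X)$. The endomorphism $s$ is also killed by it. The lemma follows by taking traces and determinants.
\end{proof}

\subsection{Integration over the characteristic set}

Let $\omega$ be the Liouville form, and orient $T^*M$ by $(d\omega)^n$. Choose a complement $C$ of $V$ in $T_\bC M$, and write $u=u_V+u_C$ for $u\in T_\bC M$. Let $\omega_C$ be the complex $1$-form on $T^*M$ whose value at $\xi$, on a tangent vector which projects to $u$, is $\xi(u_C)$. It agrees with $\omega$ at the points of $T^0M$. A similar projection of $\omega$ is used in \cite[Section 5.1]{Ba}.

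We say that a form on the total space of $V^*$ \emph{decays fast} if it is $O(e^{-c|w|})$ for every $c$, together with all its derivatives. A \emph{Thom form} is a closed fast decaying $2k$-form $\Thom$ on $V^*$ with integral $1$ on the fibers, for their complex orientation.

\begin{defi}
Let $\alpha(X)$ be an $X$-closed form on $M$, depending smoothly on $X$ near $0\in\g$. We put
$$\int_{[T^0M]}e^{-id_X\omega}\alpha(X)=(-1)^k\int_{T^*M}w^*\Thom\wedge e^{i\xi(X_C)-id\omega_C}\wedge\alpha(X),$$
where one first integrates in $X$ against a test density.
\end{defi}

\begin{lem}\label{lem:int}
This defines a generalized function of $X$, which does not depend on $\Thom$. It is also unchanged if one adds to $\Thom$ the differential of a fast decaying $(2k-1)$-form depending smoothly on $X$. If $V\cap\bar V=0$, then $T^0M$ is a vector bundle and the expression is the integral of $e^{-id_X\omega}\alpha(X)$ over $T^0M$, suitably oriented.
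\end{lem}

\begin{proof}
Let $f(\xi)\in\g^*$ be the form $X\mapsto\xi(X)$. By \eqref{eq:te}, $|\xi|\le c(|w(\xi)|+|f(\xi)|)$. Moreover $e^{i\xi(X_C)}=e^{i\xi(X)}e^{-iw(X_V)}$. Integration by parts in $X$ gives rapid decay in $|f(\xi)|$, with a loss which is at most exponential in $|w|$. This proves convergence.

Only the component $\Omega$ of degree $2r$ of $e^{-id_X\omega_C}\alpha(X)$ contributes. The pull-back of $V^\perp$ defines an involutive structure of corank $r$ on $T^*M$. Its ideal $\I$ contains $\omega_C$ and $L(X)\omega_C$, so $d_X\omega_C$ is $X$-closed. Hence $e^{-id_X\omega_C}\alpha(X)$ is $X$-closed. Since $\I^{r+1}=0$, we get $d\Omega=0$. The second assertion now follows from Stokes' formula.

Integrating a Thom form along the rays, from infinity, gives a fast decaying primitive outside the zero section. After cutting it off, we see that every Thom form differs from a compactly supported one by the differential of a fast decaying form. Two compactly supported Thom forms are cohomologous with compact supports. This proves independence of $\Thom$.

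If $V\cap\bar V=0$, then $w$ is onto and $T^*M\simeq T^0M\oplus V^*$. The last assertion follows by concentrating $\Thom$ on the zero section by dilations.
\end{proof}

By \eqref{eq:tes}, this construction applies to $V^s$ and $G(s)$, on each component of $M^s$. This defines the right hand side of Theorem \ref{thm:A}.

\subsection{Flat traces}\label{sec:flat}

We recall the trace of Atiyah, Bott and Guillemin \cite{AB}, \cite[Chapter VI]{GS}. Let $f_\sigma$ be a smooth family of diffeomorphisms of $M$. A \emph{family of operators over $f_\sigma$} is a family which has locally the form
$$(K_\sigma u)(x)=\sum_{|\alpha|\le l}a_\alpha(\sigma,x)(\partial^\alpha u)(f_\sigma(x)).$$
It is \emph{regular} if $(\sigma,x)\mapsto(x,f_\sigma(x))$ is transverse to the diagonal. The kernel can then be restricted to the diagonal. Taking the supertrace and integrating over $M$, we obtain a generalized function $\Str^\flat K_\sigma$ of $\sigma$. The following facts are standard consequences of the calculus of wave front sets \cite[Section 8.2]{Ho}. We denote by $\varphi$ a test density in $\sigma$.

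\begin{enumerate}
\item[(a)] If $\sigma\mapsto f_\sigma(x)$ is a submersion for each $x$, then $\int\varphi K_\sigma$ is smoothing and its supertrace is $\int\varphi\Str^\flat K_\sigma$.
\item[(b)] For a regular family, $\Str^\flat[P,K_\sigma]=0$ if $P$ is a differential operator, and $\Str^\flat K_\sigma$ is invariant under conjugation by $T_\gamma$, $\gamma\in G$.
\item[(c)] If a family depends smoothly on $\lambda\in[0,1]$ and is regular for each $\lambda$, then its flat trace is smooth in $\lambda$. The flat trace commutes with derivatives in $\sigma$ and $\lambda$.
\item[(d)] If $u$ is a distribution and no element of its wave front set vanishes on the image of $\partial_\sigma f_\sigma(x)$, then $\int\varphi K_\sigma u$ is smooth. It is jointly smooth in any further parameters.
\end{enumerate}

We need the flat trace explicitly for automorphisms of $\A(V)$. Choose local coordinates $x^i$ and a local frame $e_j$ of $V$, with dual frame $\psi^j$. Then $\A(V)$ is the algebra of functions of $z=(x,\psi)$, with $\psi$ odd. We allow additional even and odd parameters. The \emph{body} of an expression is its value when all odd variables vanish. We write $[a]_\psi$ for the left coefficient of $\psi^1\cdots\psi^k$ in $a$.

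Let $U=(U^A)$ be a row of $n$ even and $k$ odd functions. Assume that the body of its even part is real and is a submersion along its zeros, as a function of $x$ and the even parameters. Put
$$\delta(U)=\delta(U^1)\cdots\delta(U^n)\,U^{n+1}\cdots U^{n+k},$$
where $\delta(U^i)$ is defined by the finite Taylor expansion around the body. Then
\begin{equation}\label{eq:delta}
U^A\delta(U)=0,\qquad \delta(UJ)=\sgn(\det J_0)\,\Ber(J)^{-1}\delta(U).
\end{equation}
Here $J$ is an invertible even matrix of functions whose even-even block has real body $J_0$, and $\Ber$ is the Berezinian. The second identity is Berezin's change of variables formula \cite{DM}.

Let $\mathsf f$ be an even automorphism of $\A(V)$, depending on the parameters. Let $K$ be a regular family on $\A(V,E)$ such that $K(au)=\mathsf f(a)K(u)$, and let $\kappa$ be the matrix of $K$ in a local frame of $E$. The kernel of $K$ is $\kappa(z)\delta(z'-\mathsf fz)$. The supertrace of an operator on $\Lambda[\psi]$ is the coefficient $[\ ]_\psi$ of its kernel on the diagonal. Hence
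\begin{equation}\label{eq:AB}
\Str^\flat K=\int_M\big[\Tr(\kappa)\,\delta(z-\mathsf fz)\big]_\psi\,|dx|.
\end{equation}

\section{A fixed point formula for the index}\label{sec:fixed}

By \eqref{eq:te}, averaging over $G$ and over flows in the directions of $\re V$ produces smoothing operators. These flows do not commute with $d_V$. We correct this with odd parameters.

\subsection{The averaging functional}

Let $t\in\bC^m$, and let $\tau_a,\bar\tau_a$, $1\le a\le m$, be odd variables. Put
$$Q_0=\sum_a\Big(t_a\frac{\partial}{\partial\tau_a}+\bar\tau_a\frac{\partial}{\partial\bar t_a}\Big),\qquad
q=Q_0\Big(\sum_a\tau_a\bar t_a\Big)=|t|^2-\sum_a\tau_a\bar\tau_a.$$
We have $Q_0^2=0$. Let $\chi$ be a Schwartz function on $\bR$ with $\chi(0)=1$. For a function $F$ of $(t,\tau,\bar\tau)$, define
$$\rho(F)=\pi^{-m}\int_{\bC^m}\Big(\text{coefficient of }\prod_a\tau_a\bar\tau_a\text{ in }\chi(q)F\Big).$$
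This makes sense if $F$ is a tempered generalized function of $t$. It also makes sense if $\chi$ has compact support and $F$ is a generalized function defined near the support of $\chi(|t|^2)$.

\begin{lem}\label{lem:rho}
\begin{enumerate}
\item $\rho(Q_0F)=0$.
\item If $Q_0F=0$, then $\rho(F)$ does not depend on $\chi$. Moreover $\rho(1)=1$.
\item Let $\chi(q)=e^{-q}$. Let $c_a$ be even and $c'_a$ odd constants, and let $F(\bar t,\tau)$ be entire of exponential type in $\bar t$. Then
$$\rho\big(e^{\sum(t_ac_a+\bar\tau_ac'_a)}F(\bar t,\tau)\big)=F(c,c').$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $\chi(q)Q_0F=Q_0(\chi(q)F)$, and the top coefficient of a $Q_0$-exact function is a divergence. This gives 1. The difference of two functions $\chi$ has the form $qh(q)$. If $Q_0F=0$, then $qh(q)F=Q_0(\sum\tau_a\bar t_a\,h(q)F)$, which gives the independence in 2. Assertion 3 is a Gaussian integral, checked on monomials for $m=1$. It implies $\rho(1)=1$.
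\end{proof}

Unless otherwise stated, $\chi$ is supported in a sufficiently small neighborhood of $0$.

\subsection{The index as an average of flat traces}

Choose sections $v_1,\dots,v_m$ of $V$, and arbitrary connections on $V$ and $E$. On $\A(V,E)$, with parameters $(t,\tau,\bar\tau)$, put
\begin{equation}\label{eq:eta}
Q=Q_0+d_V,\qquad \eta=\sum_a\big(\tau_a\nabla_{\bar v_a}+\bar t_a\,\iota(v_a)\big),\qquad Y=L(X)+[Q,\eta].
\end{equation}
Then $Q^2=0$ and $[Q,Y]=0$. Explicitly,
\begin{equation}\label{eq:Y}
Y=L(X)+\sum_a\Big(t_a\nabla_{\bar v_a}+\bar t_a[d_V,\iota(v_a)]+\bar\tau_a\iota(v_a)-\tau_a[d_V,\nabla_{\bar v_a}]\Big).
\end{equation}
For $\tau=\bar\tau=0$, the principal part of $Y$ is scalar and is given by the \emph{real} vector field $X+v_t$, where $v_t=\sum(t_a\bar v_a+\bar t_av_a)$. So $e^Y$ is defined by a finite Duhamel expansion in $\tau,\bar\tau$. It is a family of operators over the time one flow of $X+v_t$, and it commutes with $Q$. Since $Y$ satisfies the Leibniz rule, formula \eqref{eq:AB} applies to $T_ge^Y$.

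If $\eta$ depends smoothly on a parameter $\lambda$, then
\begin{equation}\label{eq:homotopy}
\partial_\lambda e^{Y}=[Q,H],\qquad H=\int_0^1e^{cY}(\partial_\lambda\eta)\,e^{(1-c)Y}dc,
\end{equation}
and $H$ is a family of operators over the same diffeomorphisms as $e^Y$.

The first part of the next statement is Theorem \ref{thm:B}.

\begin{thm}\label{thm:fixed}
\begin{enumerate}
\item If the $v_a$ span $V$, then on $G$ we have
$$\Ind(V,E)(g)=\rho\big(\Str^\flat(T_ge^{[Q,\eta]})\big).$$
\item Let $s$ be clean. One can choose the $v_a$ so that their restrictions to $M^s$ lie in $V^s$ and span it, and so that near $0\in\g(s)$
$$\Ind(V,E)\|_s(X)=\rho\big(\Str^\flat(T_se^{Y})\big).$$
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that the $v_a$ span $V$. We treat together two families $K^\lambda_\sigma$, with $\lambda\in[0,1]$:
\begin{itemize}
\item $\sigma=g\in G$, $g_\sigma=g$ and $K^\lambda_\sigma=T_ge^{\lambda[Q,\eta]}$;
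\item $\sigma=(\gamma,X)$ near $(e,0)\in G\times\g(s)$, $g_\sigma=\gamma se^X\gamma^{-1}$ and $K^\lambda_\sigma=T_\gamma T_se^{L(X)+\lambda[Q,\eta]}T_\gamma^{-1}$.
\end{itemize}
In both cases $\sigma\mapsto g_\sigma$ is a submersion and $K^0_\sigma=T_{g_\sigma}$. Let $f_{\sigma,\lambda t}$ be the underlying diffeomorphism. For $t=0$ and $X=0$, the image of $\partial_\sigma f$ is the tangent space to the orbit, and the image of $\partial_tf_{\sigma,t}$ is $\re V$. By \eqref{eq:te} and the compactness of $M$, two properties hold for small $t$ and $X$: the map $(\sigma,t)\mapsto f_{\sigma,t}(x)$ is a submersion, and no non zero element of $T^0M$ vanishes on the image of $\partial_\sigma f$. For the first family these conditions depend on $(g,x)$ only through $g^{-1}x$, so the bound on $t$ is uniform in $g$.

Let $\varphi$ be a test density in $\sigma$. By (a), the operator $S=\int\varphi\,\rho(K^1_\sigma)$ is smoothing. Lemma \ref{lem:rho} gives $\rho([Q,\cdot\,])=[d_V,\rho(\cdot)]$. So $S$ commutes with $d_V$, and by \eqref{eq:homotopy}
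$$S-\int\varphi\,T_{g_\sigma}=[d_V,\mathsf H],\qquad \mathsf H=\int_0^1\!\!\int\varphi\,\rho(H^\lambda_\sigma)\,d\lambda,$$
where $H^\lambda_\sigma$ is a family over $f_{\sigma,\lambda t}$. This identity holds on distributions. If $u\in\mathcal H$, then $d_Vu=0$, and $\mathsf Hu$ is smooth by (d). Hence $\Pi[d_V,\mathsf H]\Pi=0$. It follows that $\Pi(\int\varphi\,T_{g_\sigma})\Pi=\Pi S\Pi$ is of trace class. By Lemma \ref{lem:smoothing} and (a), its supertrace is $\int\varphi\,\rho(\Str^\flat K^1_\sigma)$. For the first family, this is assertion 1.

For assertion 2, choose $v_1,\dots,v_{m'}$ whose restrictions to $M^s$ lie in $V^s$ and span it. Complete them to a list $v_1,\dots,v_m$ spanning $V$. Let $Y_\lambda$ be obtained from $Y$ by replacing $v_a$ with $\lambda v_a$ for $a>m'$. At $X=0$, $t=0$ and $x\in M^s$, the derivative in $x$ of $s^{-1}x-x$ has image $N$. By \eqref{eq:tes}, the derivatives in $X,t_1,\dots,t_{m'}$ span $T_xM^s$. So for every $\lambda\in[0,1]$ the family $T_se^{Y_\lambda}$, parametrized by small $(X,t)$, is regular.

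By (b), the result for the second family is the required formula for $Y_1$. By \eqref{eq:homotopy}, (b) and (c), the derivative $\partial_\lambda\Str^\flat(T_se^{Y_\lambda})$ is $Q_0$-exact, so it is killed by $\rho$. The formula therefore holds for $Y_0$, that is, for the list $v_1,\dots,v_{m'},0,\dots,0$.
\end{proof}

\section{Berline-Vergne formula for an arbitrary Lie group}\label{sec:BV}

We fix a clean element $s$ and sections $v_a$ as in Theorem \ref{thm:fixed}, part 2. We work on one component of $M^s$ at a time. In this section $n$, $k$ and $r=n-k$ denote its dimension and the ranks of $V^s$ and $(V^s)^\perp$. We fix a complement $C$ of $V^s$ in $T_\bC M^s$, and adapted connections on $E|_{M^s}$, $(V^s)^\perp$ and $\cN_s$.

\subsection{A convenient connection}

\begin{lem}\label{lem:conn}
There is a connection $\nabla$ on $T_\bC M^s$ which preserves $V^s$ and $C$, and whose torsion vanishes as soon as one argument is in $V^s$. Its curvature $R$ satisfies $R(v,v')C=0$ for $v,v'\in V^s$.
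\end{lem}

\begin{proof}
For sections $v$ of $V^s$ and $u$ of $C$, put $\nabla_uv=[u,v]_V$ and $\nabla_vu=[v,u]_C$. Define $\nabla_uu'$ by any connection on $C$. Define $\nabla_vv'$ by subtracting from any connection on $V^s$ half of its torsion, which lies in $V^s$ by involutivity. The last assertion is the flatness of the Bott connection.
\end{proof}

In \eqref{eq:eta} we use a connection on $V$ whose restriction to $M^s$ preserves $V^s$ and induces $\nabla$ on it.

Let $\cO$ be the algebra $\A(V^s)$ with the parameters $X,t,\tau,\bar\tau$ adjoined. Let $\mathcal J$ be the kernel of the restriction map $\A(V)\to\A(V^s)$, with the same parameters. The operators $Q$, $L(X)$, $\eta$ and $T_s$ preserve $\mathcal J$. So they act on $\cO$, and $T_s$ acts trivially there.

Let $e_j$ be a local frame of $V^s$ with dual frame $\psi^j$. Put $\nabla_\psi=\sum\psi^j\nabla_{e_j}$ and $R_\psi=\frac12\sum\psi^j\psi^lR(e_j,e_l)$. Define vectors with coefficients in $\cO$ by
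\begin{equation}\label{eq:yu}
\begin{split}
y&=X+\sum_a\big(t_a\bar v_a+\bar t_av_a-\tau_a\nabla_\psi\bar v_a\big),\\
u&=\nabla_\psi X+\sum_a\big(\bar\tau_av_a+\bar t_a\nabla_\psi v_a+\tau_aR_\psi\bar v_a\big).
\end{split}
\end{equation}
Since $\nabla_vX=\nabla_Xv-[X,v]$ lies in $V^s$, we have $\nabla_\psi X=\nabla_\psi X_V$, and $u$ takes its values in $V^s$. Finally, let
$$\mathsf j:\A\big(V^s,\Lambda(V^s)^\perp\big)\to\cO$$
be the algebra morphism which is the identity on $\A(V^s)$ and sends a section $\beta$ of $(V^s)^\perp$ to $\sum\tau_a\beta(\bar v_a)$.

\begin{lem}\label{lem:Y}
Let $W$ be an equivariant $V^s$-module with an adapted connection. The operator $Y$ defined by \eqref{eq:eta} on $\A(V^s,W)$ is
$$Y=\nabla_y+\iota(u)+\mathsf j\gr F_W(X).$$
\end{lem}

\begin{proof}
The condition on the torsion gives, on $\A(V^s,W)$,
$$d_{V^s}=\nabla_\psi,\quad [d_{V^s},\iota(v)]=\nabla_v+\iota(\nabla_\psi v),\quad L(X)=\nabla_X+\iota(\nabla_\psi X)+\mu(X).$$
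For any complex vector field $Z$ it also gives
$$[d_{V^s},\nabla_Z]=\nabla_{\nabla_\psi Z}-\sum\psi^j\psi^l\iota\big(R(e_j,Z)e_l\big)+\sum\psi^jF_W(e_j,Z).$$
The torsion terms in the first Bianchi identity vanish when two arguments are in $V^s$. Hence $\sum\psi^j\psi^lR(e_j,Z)e_l=R_\psi Z$. Substitute these expressions in \eqref{eq:Y}. The terms involving $\mu$ and $F_W$ add up to $\mu(X)+\sum\psi^j\tau_aF_W(e_j,\bar v_a)$, which is $\mathsf j\gr F_W(X)$.
\end{proof}

\subsection{Localization of the flat trace}

Let $z=(x,\psi)$ be local coordinates for $\A(V^s)$, and let $Y^A=Y(z^A)$. Let $\ga\subset\cO$ be the ideal locally generated by the $Y^A$. By Lemma \ref{lem:Y}, the $Y^A$ are related to the components of $y$ and $u$ by a unipotent triangular matrix. So these components also generate $\ga$, and
\begin{equation}\label{eq:deltaY}
\delta(-Y):=\delta\big((-Y^A)\big)=(-1)^k\delta(y)\,u^1\cdots u^k.
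\end{equation}
This is defined for all $(X,t)$, because $(X,t)\mapsto X+v_t$ maps onto $T_xM^s$ by \eqref{eq:tes}. Since $[Q,Y]=0$, we have $Q\ga\subset\ga$.

Consider the three locally free $\cO$-modules
$$\mathcal W_E=\cO\otimes E,\qquad \mathcal W_T=\bigoplus_A dz^A\,\cO,\qquad \mathcal W_N=\mathcal J/\mathcal J^2.$$
The second is the module of $1$-forms in the variables $z$, on which derivations act by the Lie derivative. The operators $Q$, $L(X)$, $\eta$ and $s$ act on all three modules, and $Y=L(X)+[Q,\eta]$ on each of them.

Subtracting from $Y$ a covariant derivative along the derivation $Y$, we obtain $\cO$-linear endomorphisms $A_E$, $A_T$, $A_N$ which agree with $Y$ modulo $\ga$. As $Y$ is linear in $X,t,\bar t,\tau,\bar\tau$, their bodies are $O(|X|+|t|)$. For small $(X,t)$ we can therefore put
\begin{equation}\label{eq:Phi}
\Phi=\Tr(se^{A_E})\,\Ber\Big(\frac{e^{A_T}-1}{A_T}\Big)^{-1}\Ber\big(1-se^{A_N}\big)^{-1}\in\cO.
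\end{equation}
For $a\in\cO$, define a generalized function of the parameters by
$$I(a)=\int_{M^s}\big[a\,\delta(-Y)\big]_\psi\,|dx|.$$

\begin{lem}\label{lem:loc}
\begin{enumerate}
\item For small $(X,t)$ we have $\Str^\flat(T_se^Y)=I(\varepsilon_s\Phi)$.
\item For all $(X,t)$, the functional $I$ does not depend on the coordinates, vanishes on $\ga$, and satisfies $I(Qa)=Q_0I(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For $a\in\cO$ we have $e^{cY}a\equiv a$ modulo $\ga$. Indeed, the row $e^{cY}(Y^A)$ solves the linear differential equation in $c$ with matrix $e^{cY}(\partial_BY^A)$. So it equals $(Y^A)\mathsf M(c)$, where $\mathsf M$ is the fundamental solution. In particular $e^{cY}$ preserves $\ga$, and $\partial_ce^{cY}a=e^{cY}Ya\in\ga$.

Two consequences follow. First, $e^Y\equiv e^A$ modulo $\ga$ on each of the three modules. Second, $(\partial_BY^A)$ is the matrix of $A_T$ modulo $\ga$, so $\mathsf M(c)\equiv e^{cA_T}$. Integrating in $c$, we get
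\begin{equation}\label{eq:jac}
e^Yz-z=(Y^A)J,\qquad J\equiv\frac{e^{A_T}-1}{A_T}\pmod\ga.
\end{equation}
The body of $J$ is close to $1$, and its even-even block is real.

We now apply \eqref{eq:AB} with $\mathsf f=T_se^Y$. For small $(X,t)$ the integrand is supported near $M^s$. Complete $z$ to coordinates $(z,z'')$ for $\A(V)$, where the $z''$ generate $\mathcal J$. Since $\mathsf f$ preserves $\mathcal J$, we have $z''-\mathsf fz''=z''J''$. At $z''=0$ the matrix $J''$ is congruent to $1-se^{A_N}$ modulo $\ga$, and its body is close to $1-s$. So it is invertible near $M^s$, and \eqref{eq:delta} gives
$$\delta(z''-\mathsf fz'')=\varepsilon_s\Ber(J'')^{-1}\delta(z'').$$
Integrate over $z''$. At $z''=0$ we have $\mathsf fz=e^Yz$ and $\kappa\equiv se^{A_E}$. By \eqref{eq:jac} and \eqref{eq:delta}, $\delta(z-\mathsf fz)=\Ber(J)^{-1}\delta(-Y)$. Since $\ga\,\delta(-Y)=0$, assertion 1 follows.

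2. Apply the same computation on $M^s$ to the operator $a\,e^{cY}$ on $\A(V^s)$, for $(X,t)$ bounded and $c>0$ small. Its flat trace density is $c^{k-n}[a\Ber(J_c)^{-1}\delta(-Y)]_\psi|dx|$, where $J_c\to1$ smoothly. Hence
$$I(a)=\lim_{c\to0}c^{n-k}\Str^\flat(a\,e^{cY}),$$
which is intrinsic. Finally $(Qa)e^{cY}=[Q,a\,e^{cY}]$, so $I(Qa)=Q_0I(a)$ by (b) and (c).
\end{proof}

\subsection{Deformation of the integrand}

Put
$$\alpha(X)=\frac{\Ch_s(E,X)\wedge\Td(V^s,X)}{D_s(X)}.$$

\begin{lem}\label{lem:deform}
For small $(X,t)$ we have $\varepsilon_s\Phi-\mathsf j\gr\alpha(X)\in\ga+Q\cO$.
\end{lem}

\begin{proof}
All identities in this proof are modulo $\ga$. We use the following principle. Let $A^\lambda$ be a smooth path of even endomorphisms with small body, such that
$$[Q,A^\lambda]=0,\qquad\partial_\lambda A^\lambda=[Q,b^\lambda],$$
with $b^\lambda$ linear over $\cO$. Then each of the paths $P=se^{A^\lambda}$, $1-se^{A^\lambda}$ and $(e^{A^\lambda}-1)/A^\lambda$ has the same two properties. So $\Str P$ is $Q$-closed and its derivative is $Q$-exact. The same holds for $\Ber P$ when $P$ is invertible, because $\partial_\lambda\Ber P=\Ber P\cdot\Str(P^{-1}\partial_\lambda P)$. Thus such a deformation changes \eqref{eq:Phi} only by a $Q$-exact term.

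\emph{Submodules.} The module $\mathcal W_T$ contains $\cO\otimes T^*_\bC M^s$, spanned by the $dx^i$. The module $\mathcal W_N$ contains $\cO\otimes N^*_\bC$, spanned by the classes of the functions vanishing on $M^s$. Put
$$\mathcal W^0_E=\mathcal W_E,\qquad\mathcal W^0_T=\cO\otimes(V^s)^\perp,\qquad\mathcal W^0_N=\cO\otimes\cN_s.$$
For a function $f$ we have $Qf=\sum\psi^je_j(f)$. Hence, for a covector field $\beta$ on $M^s$, we have in $\mathcal W_T$
$$Q\beta=\sum\psi^jL_{e_j}\beta+\sum\beta(e_j)\,d\psi^j.$$
Extend the $e_j$ to sections of $V$, and complete them to a frame of $V$ by sections $e''_l$ which span $V'$ along $M^s$. For a conormal covector field $\beta$ we get, in $\mathcal W_N$,
$$Q\beta=\sum\psi^jL_{e_j}\beta+\sum\beta(e''_l)\,\psi''^l.$$
So $Q$ preserves $\mathcal W^0_T$ and $\mathcal W^0_N$, and acts there through the Bott connection. These submodules are also preserved by $L(X)$ and $s$.

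The same formulas describe the quotients $\mathcal W^1=\mathcal W/\mathcal W^0$. Let $\beta_l$ be covector fields which restrict to a frame of $(V^s)^*$, respectively of $V'^*$. Then the $\beta_l$ and the $Q\beta_l$ form a basis of $\mathcal W^1$. The rules $\mathsf k\beta=0$ and $\mathsf kQ\beta=\beta$, for all covector fields $\beta$, define globally an odd $\cO$-linear map $\mathsf k$ on $\mathcal W^1$ with $[Q,\mathsf k]=1$.

\emph{First deformation.} Let $\mathcal W$ be one of the three modules, and choose a complement of $\mathcal W^0$. Define an operator $\eta'$ as follows. On $\mathcal W^0$ it is given by \eqref{eq:eta}, with the chosen adapted connection. On the complement it is a covariant derivative along the derivation $\eta$. Then $\eta-\eta'$ is $\cO$-linear. The operators
$$L(X)+[Q,\eta'+\lambda(\eta-\eta')]$$
commute with $Q$, are linear in the parameters, and lie over the same derivation $Y$ of $\cO$. They give a path $A^\lambda$ to which the principle applies. So we may replace $A$ by $A^0$.

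The endomorphism $A^0$ preserves $\mathcal W^0$. By Lemma \ref{lem:Y} it acts there by $\mathsf j\gr F_W(X)$, where $W$ is $E$, $(V^s)^\perp$ or $\cN_s$. The Berezinian is multiplicative, and the three submodules contribute exactly $\varepsilon_s\,\mathsf j\gr\alpha(X)$ to \eqref{eq:Phi}.

\emph{Second deformation.} On $\mathcal W^1$ we have $A^0=[Q,\mathsf kA^0]$. The principle applies to the path $\lambda A^0$, so we may replace $A^0$ by $0$ there. Then $\mathcal W^1_T$ contributes $1$, and $\mathcal W^1_N$ contributes $\Ber(1-s)^{-1}$. Since $s$ commutes with $Q$, its matrix in the basis $\beta_l,Q\beta_l$ is block triangular, with equal diagonal blocks of opposite parities. Hence $\Ber(1-s)=1$.
\end{proof}

\subsection{A Gaussian integral}

\begin{lem}\label{lem:gauss}
For every smooth family $\alpha(X)$ of $X$-closed forms on $M^s$,
$$\rho\big(I(\mathsf j\gr\alpha(X))\big)=\Big(\frac{i}{2\pi}\Big)^r\int_{[T^0M^s]}e^{-id_X\omega}\alpha(X).$$
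\end{lem}

\begin{proof}
\emph{Step 1: change of weight.} For a section $\beta$ of $(V^s)^\perp$, formula \eqref{eq:yu} gives
$$Q(\mathsf j\beta)=\sum_a\Big(t_a\beta(\bar v_a)-\tau_a(\nabla_\psi\beta)(\bar v_a)-\tau_a\beta(\nabla_\psi\bar v_a)\Big)=\mathsf j\big(d_{V^s}\beta-\beta(X)\big)+\beta(y).$$
So $Q\circ\mathsf j\equiv\mathsf j\circ(d_{V^s}-\iota(X))$ modulo $\ga$, for all $t\in\bC^m$. By Lemma \ref{lem:loc}, $I(\mathsf j\gr\alpha)$ is $Q_0$-closed. It is tempered in $t$, because $\mathsf j\gr\alpha$ does not depend on $t$, and $y$ and $u$ are linear in the parameters. By Lemma \ref{lem:rho} we may take $\chi(q)=e^{-q}$.

\emph{Step 2: integration over the parameters.} Let $\hat e_1,\dots,\hat e_k$ be new odd variables. For $v=\sum v^je_j$ put $\hat v=\sum v^j\hat e_j$. Let $\mathsf B$ be the Berezin integral in the $\hat e_j$, linear over coefficients on the left, and normalized by $\mathsf B(e^{\hat u})=u^1\cdots u^k$ for odd $u^j$. By \eqref{eq:deltaY},
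$$\delta(-Y)=(-1)^k(2\pi)^{-n}\int_{T^*_xM^s}\mathsf B\big(e^{i\xi(y)+\hat u}\big)\,d\xi.$$
After integration in $(X,t)$ against a Schwartz function, the integrand decreases rapidly in $\xi$, since $(X,t)\mapsto X+v_t$ is onto. So we may apply $\rho$ under the integral.

In the exponent, $t_a$ occurs only in $it_a\xi(\bar v_a)$, and $\bar\tau_a$ occurs only in $\bar\tau_a\hat v_a$. By Lemma \ref{lem:rho}, applying $\rho$ deletes these terms and substitutes $\bar t_a=i\xi(\bar v_a)$ and $\tau_a=\hat v_a$.

To write the result, let $n_\beta$ be a frame of $C$, and let $\psi^j,\nu^\beta$ be the coframe dual to $e_j,n_\beta$. Write $Re_j=\sum R^l_je_l$, and put
\begin{gather*}
\sum_a\hat v_a\,\bar v_a=\sum_jh^je_j+\sum_\beta h^\beta n_\beta,\qquad b=X_V+i\sum_a\xi(\bar v_a)v_a,\\
b'=\nabla_\psi X+i\sum_a\big(\xi(\nabla_\psi\bar v_a)v_a+\xi(\bar v_a)\nabla_\psi v_a\big).
\end{gather*}
Since $R_\psi C=0$, the exponent becomes
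$$S=i\xi(X_C)+iw(b)+\widehat{b'}+\sum_{j,l}h^j(R_\psi)^l_j\,\hat e_l.$$
Let $\alpha(h)$ be obtained from $\gr\alpha(X)$ by substituting $h^\beta$ for $\nu^\beta$. Then
\begin{equation}\label{eq:gauss}
\rho\big(I(\mathsf j\gr\alpha)\big)=(-1)^k(2\pi)^{-n}\int_{T^*M^s}\big[\mathsf B(e^S\alpha(h))\big]_\psi\,\frac{(d\omega)^n}{n!}.
\end{equation}

\emph{Step 3: a Thom form.} As $\xi$ is real, $\xi(\bar v_a)=\overline{w(v_a)}$. So $b$ is a section of the pull-back of $V^s$ to the total space of $(V^s)^*$. On this space, put $w_j=w(e_j)$ and
$$\vartheta_j=(\nabla w)_j-i\sum_lR^l_j\hat e_l,\qquad\Theta=\mathsf B\Big(\vartheta_1\cdots\vartheta_k\;e^{iw(b)+\widehat{\nabla b}}\Big).$$
The form $\Theta$ does not depend on the frame and has degree $2k$. The odd derivation $D=\nabla+i\sum w_j\,\partial/\partial\hat e_j$ satisfies $d\mathsf B=\mathsf BD$. Moreover, in a frame which is parallel at the point considered,
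$$D\vartheta_j=0,\qquad D\big(iw(b)+\widehat{\nabla b}\big)=i\sum_jb^j\vartheta_j.$$
Since $\vartheta_j\vartheta_1\cdots\vartheta_k=0$, the form $\Theta$ is closed.

The exponent in $\Theta$ is $D\hat b$. So scaling $X_V$ to $0$ changes $\Theta$ by the differential of a form with Gaussian decay, depending smoothly on $X$. For $X_V=0$, choose a frame with $\sum v_a\otimes\bar v_a=\sum e_j\otimes\bar e_j$. The restriction of $\Theta$ to a fiber is then
$$(-1)^{k(k-1)/2}e^{-|w|^2}\prod_j(i\,dw_j\wedge d\bar w_j).$$
By Lemma \ref{lem:int}, we may compute $\int_{[T^0M^s]}$ with
$$\Thom=(-1)^{k(k-1)/2}(2\pi)^{-k}\Theta.$$

\emph{Step 4: comparison.} Fix $x\in M^s$, and take the frames $e_j,n_\beta$ parallel at $x$. Put $\zeta_\beta=\xi(n_\beta)$. By the condition on the torsion, $d\psi^j$ and $d\nu^\beta$ lie in $\I^2$ at $x$. So above $x$ we have
$$d\omega_C\equiv\sum d\zeta_\beta\,\nu^\beta\pmod{\I^2},\qquad\frac{(d\omega)^n}{n!}=\prod_j(dw_j\,\psi^j)\prod_\beta(d\zeta_\beta\,\nu^\beta).$$
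The component of degree $2r$ of $e^{-id_X\omega_C}\alpha$ lies in $\I^r$. It depends only on $\gr\alpha$ and on $d\omega_C$ modulo $\I^2$, and it is divisible by every $\nu^\beta$. We may therefore set $\nu^\beta=0$ in $w^*\Theta$. Then $R$ becomes $R_\psi$, and $\widehat{\nabla b}$ becomes
$$\widehat{b'}+i\sum_jdw_j\,h^j+i\sum_\beta d\zeta_\beta\,h^\beta.$$
Thus $w^*\Theta\wedge e^{-id_X\omega_C}\alpha$ has the same top degree part as
$$\mathsf B\Big(\vartheta_1\cdots\vartheta_k\,\exp\Big(i\xi(X_C)+iw(b)+\widehat{b'}+i\sum dw_j\,h^j-i\sum d\zeta_\beta(\nu^\beta-h^\beta)\Big)\gr\alpha\Big).$$
A term of top degree contains all the $d\zeta_\beta$, hence the factor $(-i)^r\prod d\zeta_\beta(\nu^\beta-h^\beta)$. This factor allows us to replace $\gr\alpha$ by $\alpha(h)$. Likewise, the factor $\vartheta_1\cdots\vartheta_k$ allows us to replace $dw_j$ by $i\sum(R_\psi)^l_j\hat e_l$ in the exponent. What remains of the exponent is then $S$.

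Now $dw_j$ and $\nu^\beta$ occur only in these two factors. The top degree part is therefore
$$(-i)^r\big[\mathsf B(e^S\alpha(h))\big]_\psi\;dw_1\cdots dw_k\,\psi^1\cdots\psi^k\prod_\beta(d\zeta_\beta\,\nu^\beta).$$
Reordering the $dw_j$ and $\psi^j$ produces the sign $(-1)^{k(k-1)/2}$. We obtain
$$\int_{[T^0M^s]}e^{-id_X\omega}\alpha=(-1)^k(2\pi)^{-k}(-i)^r\int_{T^*M^s}\big[\mathsf B(e^S\alpha(h))\big]_\psi\,\frac{(d\omega)^n}{n!}.$$
Comparison with \eqref{eq:gauss} ends the proof.
\end{proof}

\subsection{The index formula}

We are now ready to prove Theorem \ref{thm:A}.

\begin{thm}\label{thm:main}
Let $G$ be a Lie group acting on a closed manifold $M$. Let $V$ be an invariant $G$-transversally elliptic involutive structure, $E$ an equivariant $V$-module, and $s\in G$ a clean element. For any choice of the adapted connections and of the complement $C$, we have near $0\in\g(s)$
$$\Ind(V,E)\|_s(X)=\int_{[T^0M^s]}\Big(\frac{i}{2\pi}\Big)^{r}e^{-id_X\omega}\,\frac{\Ch_s(E,X)\wedge\Td(V^s,X)}{D_s(X)}.$$
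\end{thm}

\begin{proof}
By Theorem \ref{thm:fixed} and Lemma \ref{lem:loc}, the left hand side is $\rho(I(\varepsilon_s\Phi))$. By Lemmas \ref{lem:rho} and \ref{lem:loc}, $\rho\circ I$ vanishes on $\ga+Q\cO$. So Lemma \ref{lem:deform} allows us to replace $\varepsilon_s\Phi$ by $\mathsf j\gr\alpha(X)$. The form $\alpha(X)$ is $X$-closed by Lemma \ref{lem:closed}, and Lemma \ref{lem:gauss} gives the result.
\end{proof}

\begin{cor}\label{cor:red}
Let $G$ be the group of real points of a reductive algebraic group. Assume that its semisimple elements are clean, which holds if $M$ is a smooth real algebraic variety and the action is algebraic. Then Theorem \ref{thm:main} determines $\Ind(V,E)$ on all of $G$.
\end{cor}

\begin{proof}
A semisimple element generates a diagonalizable algebraic group. The fixed locus of such a group on a smooth variety is smooth, its tangent space is the space of invariant vectors, and the tangent representations are semisimple. This gives cleanness in the algebraic case.

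Write $g=se^X$ with $s$ semisimple and $X\in\g(s)$ nilpotent. By the Jacobson-Morozov theorem, $X$ is conjugate under $G(s)$ to arbitrarily small elements. So the invariant open sets on which the theorem computes the index cover $G$.
\end{proof}

\begin{rem}
For $V=T^{0,1}M$ and $X=0$, Theorem \ref{thm:main} is the Lefschetz formula of \cite{TT} for automorphisms. For $s=e$ and $X=0$ it is the Hirzebruch-Riemann-Roch theorem; note that no index theorem was used in the proof. For compact $G$ and $V\cap\bar V=0$, a formula of this type was deduced from \cite{PV} by Fitzpatrick \cite{Fi}, without assuming involutivity.
\end{rem}

\section{An application: flows on CR manifolds}\label{sec:CR}

\subsection{Trace formula and closed orbits}

Let $\dim M=2k+1$, and let $V$ be a CR structure of hypersurface type, that is, an involutive structure of rank $k$ with $V\cap\bar V=0$. Let $G=\bR$ act with generator $X$, preserving $V$. Condition \eqref{eq:te} says that $X$ is transverse to $\re V$. Let $\theta$ be the $1$-form with kernel $\re V$ and $\theta(X)=1$. We orient $M$ by $\theta$ and by the complex structure of $\re V$ for which $V$ is of type $(0,1)$.

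Let $E$ be an equivariant $V$-module. Since $X$ is nowhere in $V$, there are adapted connections on $E$ and $V^\perp$ with $\nabla_X=L(X)$. Their moments vanish. Let $\Ch(E)$ and $\Td(V)$ be the corresponding forms, and define the polynomial
$$P(\lambda)=\Big(\frac{i}{2\pi}\Big)^k\int_M\theta\wedge e^{-i\lambda d\theta}\wedge\Ch(E)\wedge\Td(V).$$
For a primitive closed orbit $\gamma$ of period $\ell_\gamma$, let $E_\gamma$ and $\mathcal P_\gamma$ be the actions of $\ell_\gamma\in\bR$ on the fibers of $E$ and of $(V\oplus\bC X)^\perp$ at a point of $\gamma$.

\begin{thm}\label{thm:CR}
\begin{enumerate}
\item Near $0\in\bR$ we have $\Ind(V,E)=P(-i\partial_t)\delta_0$.
\item If $\det(1-\mathcal P_\gamma^j)\neq0$ for all $\gamma$ and all $j\neq0$, then on $\bR$
$$\Ind(V,E)=P(-i\partial_t)\delta_0+\sum_\gamma\sum_{j\neq0}\frac{\ell_\gamma\Tr(E_\gamma^j)}{\det(1-\mathcal P_\gamma^j)}\,\delta_{j\ell_\gamma}.$$
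\item If $P\neq0$, then $X$ has a closed orbit.
\end{enumerate}
\end{thm}

\begin{proof}
1. We have $r=k+1$ and $T^0M=\bR\times M$, with $\omega=\lambda\theta$. For each of the $k$ complex directions, the symplectic orientation is opposite to the product of the complex orientations of the base and of $V^*$. So the factor $(-1)^k$ in the definition of $\int_{[T^0M]}$ gives $\bR\times M$ the product orientation. Moreover
$$e^{-id_{tX}\omega}=e^{i\lambda t}(1-i\,d\lambda\wedge\theta)\,e^{-i\lambda d\theta}.$$
Theorem \ref{thm:main} and Lemma \ref{lem:int} give $\Ind(V,E)(t)=\frac1{2\pi}\int e^{i\lambda t}P(\lambda)d\lambda$ near $0$.

2. Every $s\neq0$ is clean, and $M^s$ is a finite union of closed orbits. We have $V^s=0$, $r=1$ and $\cN_s=(V\oplus\bC X)^\perp$. Also $\varepsilon_s=1$, because $s$ preserves a complex structure on $N$. Finally $\frac{i}{2\pi}\int_{T^*\gamma}e^{-id_{tX}\omega}=\ell_\gamma\delta(t)$. The formula follows from Theorem \ref{thm:main}.

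3. Assume that there is no closed orbit. By Theorem \ref{thm:main} the index vanishes outside $0$, so the formula in 1 holds on $\bR$. For a test function $\varphi$, let $U=\Pi T(\varphi)\Pi$ and $\hat\varphi(\lambda)=\int e^{i\lambda t}\varphi(t)dt$. Applying the formula to the convolution powers of $\varphi$, we get
$$a_l:=\Str(U^l)=\frac1{2\pi}\int\hat\varphi(\lambda)^lP(\lambda)\,d\lambda.$$
Choose $\lambda_0\in\bR$ with $P(\lambda_0)\neq0$. Take $\varphi=e^{-i\lambda_0t}\varphi_0$, where $\varphi_0\geq0$ is even with integral $1$. Then $\hat\varphi$ is real, $|\hat\varphi|<1$ away from $\lambda_0$, and $\hat\varphi$ has the non degenerate maximum $1$ at $\lambda_0$. By Laplace's method, $a_l\sim c\,l^{-1/2}$ with $c\neq0$.

On the other hand, Lidskii's theorem gives $a_l=\sum_jm_jz_j^l$, with distinct non zero $z_j$, non zero integers $m_j$, and $\sum|m_jz_j|<\infty$. So $\sum_{l\geq1}a_lz^l$ extends meromorphically to $\bC$, with simple poles at the points $1/z_j$. Since $a_l\to0$, there is no pole in the closed unit disc. Hence $a_l$ decreases exponentially, a contradiction.
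\end{proof}

For the trivial line bundle, the coefficient of $\lambda^k$ in $P$ is $\frac{1}{k!(2\pi)^k}\int_M\theta\wedge(d\theta)^k$. This proves Theorem \ref{thm:C}.

\subsection{An example without invariant metric}\label{sec:hyp}

Let $B=\Gamma\backslash\mathbb H^3$ be a closed oriented hyperbolic $3$-manifold. Let $M=\Gamma\backslash PSL_2(\bC)/SO(2)$ be its unit tangent bundle, and let $X$ generate the geodesic flow. Write the Maurer-Cartan form as $\left(\begin{smallmatrix}a/2&b\\c&-a/2\end{smallmatrix}\right)$. Then $\theta=\re a$ is the canonical contact form, and
$$da=-2\,b\wedge c,\qquad db=-a\wedge b,\qquad dc=a\wedge c.$$
So $\theta$, $b$ and $\bar c$ span the annihilator of a flow invariant CR structure $V$, of signature $(1,1)$. The flow is Anosov, hence it preserves no Riemannian metric.

The module $V^\perp$ is an extension of the trivial line by the sum of the lines spanned by $b$ and $\bar c$. On these two lines, $\nabla b=-a\otimes b$ and $\nabla\bar c=\bar a\otimes\bar c$ define adapted connections with zero moment. Their curvatures $F_1=-da$ and $F_2=d\bar a$ satisfy $F_1^2=F_2^2=0$, and $d\theta=(F_2-F_1)/2$. Hence $\Td(V)=(1-F_1/2)(1-F_2/2)$, and the component of degree $4$ of $e^{-i\lambda d\theta}\Td(V)$ is
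$$\tfrac14(\lambda^2+1)F_1F_2=-\tfrac12(\lambda^2+1)(d\theta)^2.$$
For our orientation, $\frac12\int_M\theta\wedge(d\theta)^2=-4\pi\,\mathrm{vol}(B)$. With $E$ trivial we find
$$P(\lambda)=-\frac{\mathrm{vol}(B)}{\pi}(\lambda^2+1).$$
The eigenvalues of $\mathcal P_\gamma$ are $e^{\pm\ell_\gamma-i\phi_\gamma}$, where $\phi_\gamma$ is the holonomy angle of $\gamma$, with a suitable sign convention. Theorem \ref{thm:CR} gives
$$-\Ind(V,\bC)=\frac{\mathrm{vol}(B)}{\pi}(\delta_0-\delta_0'')+\sum_\gamma\sum_{j\neq0}\frac{\ell_\gamma\,e^{ij\phi_\gamma}}{2\cosh(j\ell_\gamma)-2\cos(j\phi_\gamma)}\,\delta_{j\ell_\gamma},$$
where $\gamma$ runs over the primitive oriented closed geodesics. On even test functions, this is twice the geometric side of the Selberg trace formula for coexact $1$-forms, see \cite{LL}. The Plancherel density $\lambda^2+1$ appears here as an integral of characteristic forms, and its constant term comes from the Todd form.

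\end{document}
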